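\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\n}{\bm{n}}
\newcommand{\ord}{{\cal O}}
\newcommand{\cov}{{\rm Cov}}

\begin{document}
\title{Provably convergent quantum simulator for the continuum
$\bm{O(3)}$ nonlinear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a chain of finite-dimensional quantum systems with static,
$O(3)$-invariant nearest-neighbor couplings. Building on the recent
Euclidean construction of the 1+1 dimensional $O(3)$ nonlinear sigma
model, we prove that the real-time transition amplitudes of the chain
converge to those of the continuum theory. Vacuum preparation, evolution,
and read-out take a time polynomial in the inverse lattice spacing.
We also prove a lower bound on the energy gap of the electron chain of
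Sch\"utzhold and Mostame which holds at every coupling.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Introduction}\quad
The real-time behavior of strongly coupled quantum fields largely eludes
perturbation theory and Monte Carlo sampling, which makes it a natural
task for a quantum simulator \cite{lloyd,jlp}. Since the output is hard to
check by other means, one would like a proof that the device computes the
intended field theory. Such a proof has to cover the removal of the cutoff
and the preparation of the vacuum.

For the $O(3)$ nonlinear sigma model, a standard example of asymptotic
freedom, Sch\"utzhold and Mostame \cite{sm} designed a chain of electrons
on spheres. They matched it to the field theory through the classical
Lagrangian, and inferred from this the gap needed for adiabatic
preparation. Later proposals employ a few qubits per site \cite{qubits} or
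spin ladders \cite{ladders}. Their continuum limits rest on universality
arguments and numerical evidence. Rigorous error bounds are available for
the dynamics on a fixed lattice \cite{tong,herman}.

The continuum theory itself was constructed only recently \cite{oai}.
That work starts from the Euclidean square lattice and makes no claim
about other regularizations, so it covers none of these simulators.
Its lattice Hamiltonian is the logarithm of a transfer operator and is not
known to be local. The transfer operator is a product of local non-unitary
factors, but applying them in turn by post-selection succeeds with
exponentially small probability, cf.~\cite{mpo}.

In this Letter, we show that one particle hopping along a chain of rotors
generates this transfer operator with only a polynomial slow-down
(Theorem~1). We then bound the gap along a path from a product state to
the vacuum (Theorem~2) and pass to the continuum in real time (Theorem~3).
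To our knowledge, this is the first simulator for the model with a proof
of convergence to the continuum theory. The gain over \cite{sm} lies in
this guarantee: our device is far harder to build.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em The Model}\quad
With $\hbar=c=1$, the Lagrangian reads
\begin{equation}
{\cal L}=\frac{\beta}{2}\,\partial_\nu\n\cdot\partial^\nu\n\,,
\qquad \n\in{\mathbb R}^3\,,\quad\n^2=1\,,
\end{equation}
where $\beta=3/g^2$ in the notation of \cite{sm}. On the Euclidean square
lattice, each time-like bond carries the weight $e^{\beta\n\cdot\n'}$ and
each space-like bond the weight $e^{s\n\cdot\n'}$. The model of interest
has $s=\beta$, and the values $0\le s<\beta$ will serve to prepare its
vacuum. We assume $\beta\ge1$.

An open strip of width $L\ge2$ is described by wave functions of $L$
rotors $\n_1,\dots,\n_L$, with normalized measure on each sphere.
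Let $k_x$ act on rotor $x$ with the integral kernel
$(\beta/\sinh\beta)\,e^{\beta\n\cdot\n'}$. Its eigenvalue $\kappa_\ell$ at
angular momentum $\ell$ is the average of the Legendre polynomial of
degree $\ell$ with weight $e^{\beta u}$ on $-1\le u\le1$. Hence
$\kappa_\ell\le\kappa_0=1$, and Rodrigues' formula gives
\begin{equation}
\label{kappa}
0<\kappa_\ell=\frac{(\beta/2)^\ell}{\ell!}\,
\frac{\int du\,e^{\beta u}(1-u^2)^\ell}{\int du\,e^{\beta u}}
\le\frac{(\beta/2)^\ell}{\ell!}\,.
\end{equation}
Put $b_x=\exp[s(\n_x\cdot\n_{x+1}-1)]\le1$ for $x<L$, $b_L=1$, and
$G_x=k_x^{1/2}b_x^{1/2}$. Since $k_x$ commutes with $b_y$ for $y>x$, the
transfer operator is
\begin{equation}
\label{transfer}
T=M^\dagger M\,,\quad
M=G_L\cdots G_1=\prod_xk_x^{1/2}\prod_xb_x^{1/2}\,.
\end{equation}
Its kernel is continuous and strictly positive. The largest eigenvalue
$\lambda_L$ is therefore simple, with a strictly positive,
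$O(3)$-invariant eigenfunction $\Omega$, the lattice vacuum.
We write $\hat T=T/\lambda_L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Properties}\quad
We quote two results from the preprint \cite{oai}. They enter Theorem~3
only.

(A) There is a sequence $\beta\to\infty$, with lattice spacings $a$
obeying $\ln(1/a)=2\pi\beta+\ord(\ln\beta)$ and normalizations $Z>0$, with
the following property. In the infinite-volume limit of periodic square
lattices with $s=\beta$, all moments of the fields
\begin{equation}
\label{field}
\phi^{(i)}(f)=Za^2\sum_{x,\tau}f(ax,a\tau)\,n^{(i)}_{x,\tau}
\end{equation}
converge along the sequence as tempered distributions. The limits satisfy
the Osterwalder--Schrader axioms \cite{os}. They define a local,
relativistic, non-Gaussian theory whose Hamiltonian $H_\sigma$ has a
unique vacuum and a mass gap. This is what we mean by the continuum model.

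(B) There are constants $C,c,\nu>0$ such that the following holds for
large $\beta$, with $\xi_*=Ce^{(4\pi-\nu)\beta}$. Take a torus with sides
at least $C\xi_*$, or any finite subgraph of the square lattice with free
boundary, and arbitrary bond strengths in $[0,\beta]$. Observables $O,O'$
whose supports $A,A'$ are a distance $d$ apart obey
\begin{equation}
\label{mixing}
|\cov(O,O')|\le C(1+\beta+|A|+|A'|+d)^C e^{-cd/\xi_*}\,,
\end{equation}
if for each of them the supremum norm and the largest single-site
Lipschitz constant add up to at most one.

A further property, on which our design rests, is elementary.
Let $R=1+2\beta$. For chains of any lengths $m$ and $l$,
\begin{equation}
\label{glue}
\lambda_m\lambda_l/R\le\lambda_{m+l}\le\lambda_m\lambda_l\,.
\end{equation}
Indeed, $M_{m+l}=(M_m\otimes M_l)\,b^{1/2}$, where $b\le1$ belongs to the
joining bond. This gives the upper bound. For the lower one, let
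$\psi=\Omega_m\otimes\Omega_l$. The operator $M_{m+l}^\dagger$ maps the
unit vector $(M_m\otimes M_l)\psi/\sqrt{\lambda_m\lambda_l}$ to
$\sqrt{\lambda_m\lambda_l}\,b^{1/2}\psi$. In the state $\psi$, the two
rotors at the joint are independent and, by symmetry, uniformly
distributed. Thus
$\bra{\psi}b\ket{\psi}=(1-e^{-2s})/(2s)\ge1/(1+2s)\ge1/R$.

Now introduce a gain factor $z>0$ with
\begin{equation}
\label{gain}
\Lambda=z^{2L}\lambda_L\in[1/2,2]\,.
\end{equation}
Cutting a chain of length $mL$ in two ways, Eq.~(\ref{glue}) yields
$(\lambda_m/R)^L\le\lambda_{mL}\le\lambda_L^m$. Hence
$z^{2m}\lambda_m\le2R$ for $m\le L$, and in particular $z^2\le2R$.
The product $G_j\cdots G_{i+1}$ is the operator $M$ of a chain of $j-i$
sites times $b_j^{1/2}$. For all $0\le i\le j\le L$, we obtain
\begin{equation}
\label{partial}
\|X_{ji}\|^2\le2R\,,\qquad X_{ji}=z^{j-i}G_j\cdots G_{i+1}\,.
\end{equation}
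The single number $z$ thus keeps every partial product bounded,
independently of its length.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em The Analogue}\quad
Choose an accuracy $\delta>0$ and set
\begin{equation}
\label{parameters}
\eta=\frac{\delta}{LR}\,,\qquad p=\lceil6\beta+\log_2(1/\eta)\rceil\,.
\end{equation}
The device contains $L$ rotors restricted to $\ell\le3p$. Let $P$ be the
projector onto this space, and let $\Pi_x$ project rotor $x$ onto
$\ell\le p$. Let $q_x$ be the Taylor polynomial of degree $p$ of
$b_x^{1/2}$ in the variable $\n_x\cdot\n_{x+1}$, and define
\begin{equation}
G'_x=k_x^{1/2}\Pi_xq_x\,,\qquad \Gamma_x=zPG'_xP\,.
\end{equation}
In addition, there is one spinless particle, the messenger, with positions
$\ket{0},\dots,\ket{L}$. The Hamiltonian is
\begin{gather}
\label{H}
H=\sum_{j=1}^LD_j^\dagger D_j+\eta^4\ket{0}\bra{0}-\eta^2\ket{L}\bra{L}\,,
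\\
D_1=\bra{1}-\eta\,\Gamma_1\bra{0}\,,\quad
D_{j>1}=\bra{j}-\Gamma_j\bra{j-1}\,.\nonumber
\end{gather}
If position $j-1$ is placed beside rotor $j$, only neighboring cells are
coupled. All terms are exactly $O(3)$ invariant and have norm
$\ord(\beta)$. At low energies, the messenger mostly rests at $j=0$.
A virtual trip to the far end and back applies first $M$ and then
$M^\dagger$ to the rotors, so we expect the effective Hamiltonian
$\eta^4h$ with
\begin{equation}
h=1-z^{2L}T=1-\Lambda\hat T\,.
\end{equation}

The messenger is a Feynman--Kitaev clock \cite{clock}. Non-unitary clock
steps were studied in \cite{usher}, and bounded partial products govern
the cost of quantum solvers for differential equations \cite{ode}.
The point here is that the clock runs along the spatial direction of a
field theory, where Eq.~(\ref{partial}) supplies the required bound.

In what follows, $C$ denotes absolute constants and $\ket{\psi,0}$ is the
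rotor state $\psi$ with the messenger at $j=0$.

{\bf Theorem 1.} {\em Let $\delta$ be below an absolute constant and
assume Eq.~(\ref{gain}). For every unit vector $\psi=P\psi$ and all $t$,
\begin{equation}
\label{dynamics}
\left\|e^{-itH/\eta^4}\ket{\psi,0}-\ket{e^{-ith}\psi,0}\right\|
\le C\delta\,(1+|t|)\,.
\end{equation}
The ordered eigenvalues of $H/\eta^4$, capped at $1$, differ from the
corresponding ones of $h$ by at most $C\delta$. If the gap of $h$ is at
least $\Delta$, the ground state of $H$ has weight at least
$1-C\delta/\Delta$ on $\ket{\Omega,0}$.}

For the proof, put $Y_{ji}=\Gamma_j\cdots\Gamma_{i+1}$, $Y=Y_{L0}$, and
$h'=1-Y^\dagger Y$. The next section shows that the truncation preserves
Eq.~(\ref{partial}) in the form
\begin{equation}
\label{truncated}
\|Y_{ji}\|^2\le CR\,,\quad\|Y\|\le C\,,\quad\|h'-h\|\le C\delta\,.
\end{equation}
A state $\Phi=\sum_j\ket{\Phi_j,j}$ is determined by $\Phi_0$ and the
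vectors $y_j=D_j\Phi$, all of which can be chosen freely:
\begin{equation}
\label{history}
\Phi_j=\eta\,Y_{j0}\Phi_0+\chi_j\,,\quad
\chi_j=\sum_{i=1}^jY_{ji}\,y_i\quad(j\ge1)\,.
\end{equation}

Define $W\psi$ as the state with $\Phi_0=\psi$ and
$y_j=\eta^3Y_{Lj}^\dagger Y\psi$. Then
$\|\chi_j\|\le CLR\eta^3=C\delta\eta^2$, and
\begin{equation}
\label{near}
\big\|W\psi-\ket{\psi,0}\big\|\le C\sqrt L\,(\eta\sqrt R+\delta\eta^2)
\le C\delta\,.
\end{equation}
The components of $HW\psi$ are
\begin{align}
j=0:&\quad\eta^4\psi-\eta\,\Gamma_1^\dagger y_1=\eta^4h'\psi\,,\nonumber\\
0<j<L:&\quad y_j-\Gamma_{j+1}^\dagger y_{j+1}=0\,,\\
j=L:&\quad y_L-\eta^2\Phi_L=-\eta^2\chi_L\,.\nonumber
\end{align}
Together with Eq.~(\ref{near}), this gives
$\|\eta^{-4}HW-Wh'\|\le C\delta$. By Duhamel's formula,
$\|e^{-itH/\eta^4}W-We^{-ith'}\|\le C\delta|t|$, and
Eq.~(\ref{dynamics}) follows from Eqs.~(\ref{truncated}) and (\ref{near}).

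For the spectrum, take any $\Phi$ and let $\|y\|^2=\sum_j\|y_j\|^2$.
Then $\|\chi_j\|^2\le CLR\|y\|^2$ and
\begin{align}
\bra{\Phi}H\ket{\Phi}
&=\|y\|^2+\eta^4\bra{\Phi_0}h'\ket{\Phi_0}\nonumber\\
&\quad-2\eta^3\,{\rm Re}\langle Y\Phi_0|\chi_L\rangle
-\eta^2\|\chi_L\|^2\nonumber\\
&\ge\tfrac12\|y\|^2+\eta^4\bra{\Phi_0}(h'-C\delta)\ket{\Phi_0}\,.
\end{align}
Here the cross term was bounded by $\|y\|^2/4+CLR\eta^6\|\Phi_0\|^2$ and
the last term by $\|y\|^2/4$. Moreover, Eq.~(\ref{history}) implies
\begin{equation}
\sum_{j\ge1}\|\Phi_j\|^2\le C\delta\|\Phi_0\|^2+CL^2R\|y\|^2\,,
\end{equation}
where $CL^2R\le1/(2\eta^4)$ for small $\delta$. Consequently,
\begin{equation}
\label{lower}
H/\eta^4\ge h'\ket{0}\bra{0}+\sum_{j\ge1}\ket{j}\bra{j}-C\delta\,.
\end{equation}
Conversely, the trial states with $y=0$ have energy
$\eta^4\bra{\Phi_0}h'\ket{\Phi_0}$ and squared norm
$[1+\ord(\delta)]\|\Phi_0\|^2$. The min-max principle now gives the claim
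about the eigenvalues. Evaluating Eq.~(\ref{lower}) in the ground state of
$H$, with $h'$ replaced by $h$, gives the claim about its weight.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Disturbances}\quad
It remains to verify Eq.~(\ref{truncated}), i.e., that truncation errors
are not amplified along the chain. For $\ell>6\beta$, we have
$(\beta/2)^\ell/\ell!\le(e\beta/2\ell)^\ell\le4^{-\ell}$.
Equation~(\ref{kappa}) and Taylor's theorem therefore give
\begin{equation}
\|G'_x-G_x\|\le2^{-p-1}+4^{-p-1}\le2^{-p}\,.
\end{equation}
Let $X'_{ji}$ be the product (\ref{partial}) formed with $G'_x$. Then
\begin{equation}
X'_{ji}-X_{ji}=\sum_{m=i+1}^jX_{jm}\,z(G'_m-G_m)\,X'_{m-1,i}\,.
\end{equation}
The norm of this sum is at most $2LR\,2^{-p}\max\|X'\|$, and
$2LR\,2^{-p}\le\delta/\sqrt R$ by Eq.~(\ref{parameters}). It follows that
$\max\|X'\|\le2\sqrt{2R}$, and hence $\|X'_{ji}-X_{ji}\|\le C\delta$.

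Next, $Y_{ji}=PX'_{ji}P$ holds exactly. To see this, write the projector
$P$ between $G'_{m+1}$ and $G'_m$ as a product over the rotors $x$.
The factors with $x\le m$ commute through to the left end, and those with
$x\ge m+2$ to the right end. The factor with $x=m+1$ can be omitted,
because $\Pi_xq_x$ annihilates all states with $\ell_x>2p$.
Finally, each rotor occurs in at most two of the $q_x$, so $X'_{L0}$
annihilates states with any $\ell_x>3p$. Its range lies in that of $P$.
Thus $Y=X'_{L0}=z^LM+\ord(\delta)$ on the full rotor space. This proves
Eq.~(\ref{truncated}) and completes Theorem~1. It also shows that
\begin{equation}
\label{leak}
\|(1-P)\hat T\|\le C\delta\,.
\end{equation}

Any static error in $H$ of total norm at most $\delta\eta^4$, symmetric or
not, changes only the constants in Theorem~1. The couplings therefore need
only inverse polynomial precision.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
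{\em Energy Gap}\quad
We shall reach the vacuum by raising $s$ from $0$ to $\beta$. This process
conserves the angular momentum, so the gap has to be bounded among the
singlet states as well.

{\bf Theorem 2.} {\em For all $\beta>0$ and $s\ge0$, every eigenvalue
$\lambda'\ne\lambda_L$ of $T$ obeys}
\begin{equation}
\label{gap}
\frac{\lambda'}{\lambda_L}\le\varrho=e^{-\alpha/2}\,,\qquad
\sinh\alpha=\frac{1}{\beta L}\,.
\end{equation}

The proof combines complex rotations \cite{ms} with the decomposition of
the model into an Ising and a plane-rotator system \cite{dunlop}.
Using correlation inequalities to control all observables by a few goes
back to \cite{simon}, and conditional decompositions also underlie (B).
Unlike (B), however, Eq.~(\ref{gap}) survives the limit of continuous
time.

First, suppose the eigenspace contains a non-singlet of $SO(3)$. It then
contains a vector which acquires the phase $e^{i\varphi}$ under a global
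rotation ${\cal R}_\varphi$ about the third axis. The product of $T$ with
this rotation has the kernel of $T$, with each $\n\cdot\n'$ in $k_x$
replaced by $\n\cdot{\cal R}_\varphi\n'$. This kernel is entire in
$\varphi$, so at $\varphi=-i\alpha$ it has the eigenvalue
$\lambda'e^\alpha$. Since
${\rm Re}\,\n\cdot{\cal R}_{-i\alpha}\n'\le\n\cdot\n'+\cosh\alpha-1$,
a pointwise comparison of the kernels yields
\begin{equation}
\lambda'e^\alpha\le\lambda_Le^{\beta L(\cosh\alpha-1)}
=\lambda_Le^{\tanh(\alpha/2)}\,,
\end{equation}
which implies Eq.~(\ref{gap}).

For the singlets, consider real functions of one row and the positive
semidefinite form
\begin{equation}
K_\tau(O_1,O_2)=
\bra{\Omega}O_1\big(\hat T^\tau-\ket{\Omega}\bra{\Omega}\big)O_2\ket{\Omega}\,.
\end{equation}
By the first step, it is $\ord(\varrho^\tau)$ as $\tau\to\infty$ whenever
the $SO(3)$ average of $O_2$ vanishes. The vectors $O\Omega$, with $O$ a
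monomial in the spin components, span a dense subspace. It thus suffices
to prove $K_\tau(O,O)=\ord(\varrho^\tau)$ for each monomial. The form
$K_\tau$ is a limit of covariances on long rectangles, so we may derive
inequalities there. A prime will denote translation by $\tau$ rows.

Write $O=uv$, where $u$ contains the factors $n^{(3)}$ and $v$ the others.
Condition on $r=|n^{(3)}|$ at all sites, and denote conditional means and
covariances by a bar and by $\cov_r$. The signs of $n^{(3)}$ and the
azimuths $\varphi$ then form independent Ising and plane-rotator
ferromagnets. The couplings of the former increase with $r$, and those of
the latter decrease. By the Griffiths--Ginibre inequalities
\cite{ginibre}, products of signs have non-negative means and covariances.
The same holds for the functions $\cos(\sum m_x\varphi_x)$ with integer
$m_x$. In particular, $\bar u\ge0$ increases with $r$.

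The density of $r$ is proportional to the product of the two partition
functions. The same inequalities show that the mixed second derivatives of
its logarithm are non-negative. Hence increasing functions of $r$ are
positively correlated (the FKG inequality \cite{fkg}).

If the total degree of $O$ in some component is odd, permute the axes to
make it the third. Then $O$ and $u$ have zero mean, and $|v|\le1$ together
with $\overline{uu'}\ge0$ gives $K_\tau(O,O)\le K_\tau(u,u)$. This is
$\ord(\varrho^\tau)$, because a half-turn about the first axis reverses
the sign of $u$.

If all three degrees are even, let $w$ be $v$ with every $n^{(2)}$
replaced by $n^{(1)}$. Expanding in exponentials shows that $w\pm v$ are
non-negative combinations of the above cosines, times powers of
$\sqrt{1-r^2}$. Thus $\bar w\pm\bar v$ decrease with $r$, and
$|\cov_r(v,v')|\le\cov_r(w,w')$. By conditional independence,
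\begin{align}
\cov_r(O,O')&=\cov_r(u,u')\,\overline{vv'}+\bar u\,\bar u'\,\cov_r(v,v')
\nonumber\\
&\le\cov_r(u-w,u'-w')\,.
\label{conditional}
\end{align}
Put $U=\bar u-\bar w$. As $|\bar u|,|\bar v|\le1$ and
$\bar O=\bar u\bar v$, both functions $U\pm\bar O$ increase with $r$.
Adding the two FKG inequalities $\cov(U\pm\bar O,U'\mp\bar O')\ge0$ gives
$\cov(\bar O,\bar O')\le\cov(U,U')$. With the average of
Eq.~(\ref{conditional}), we find
\begin{align}
K_\tau(O,O)&\le K_\tau(u-w,u-w)\nonumber\\
&\le2K_\tau(u,u)+2K_\tau(w,w)\,.
\end{align}
Both $u$ and $w$ involve a single component, so by symmetry it is enough
to treat $u$. Let $\tilde u$ be $u$ with $n^{(3)}$ replaced by $n^{(1)}$.
It is conditionally independent of $u$, and its conditional mean decreases
with $r$. Hence $K_\tau(u,\tilde u)\le0$ by FKG. Since $u-\tilde u$ has
zero $SO(3)$ average,
\begin{equation}
K_\tau(u,u)\le K_\tau(u,u-\tilde u)=\ord(\varrho^\tau)\,.
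\end{equation}
This proves Theorem~2.

The theorem also applies to the device of \cite{sm}. Electrons of mass
$m_e$ on spheres of radius $\rho$ are rotors with moment of inertia
$I=m_e\rho^2$ and interaction $V=J\sum_x(1-\n_x\cdot\n_{x+1})$.
Set $\beta=I/\epsilon$, $s=J\epsilon$, and $k=\prod_xk_x$. The operator
$(1-T)/\epsilon$ has the same eigenvalues as
\begin{equation}
\frac{1-MM^\dagger}{\epsilon}
=\frac{1-k}{\epsilon}+k^{1/2}Vk^{1/2}+\ord(\epsilon)\,.
\end{equation}
The Bessel function ratios $\kappa_\ell$ decrease with $\ell$, and
$(1-\kappa_\ell)/\epsilon\to\ell(\ell+1)/(2I)$ as $\epsilon\to0$.
The resolvent of the first term thus tends in norm to the compact
resolvent of the kinetic energy. The second term is uniformly bounded and
tends strongly to $V$. Hence the eigenvalues converge, and the electron
chain obeys (restoring $\hbar$)
\begin{equation}
\label{electrons}
E_1-E_0\ge\frac{\hbar^2}{2m_e\rho^2L}\qquad\mbox{for every }J\ge0\,.
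\end{equation}
For the ideal chain, the adiabatic switching proposed in \cite{sm}
therefore succeeds in a time polynomial in $L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Continuum Limit}\quad
Let $F=\phi^{(i_1)}(f_1)\cdots\phi^{(i_m)}(f_m)$, where the smooth,
compactly supported functions $f_1,\dots,f_m$ occupy disjoint, increasing
intervals of positive Euclidean time. The associated vectors $\ket{F}$
span a dense subspace of the continuum Hilbert space \cite{os}, and $m=0$
is the vacuum. Their transition amplitudes thus determine the entire time
evolution. For a chain centered at the origin, the lattice counterpart of
$\ket{F}$ is
\begin{align}
\label{states}
\ket{F_a}={}&\sum_{\{x_l,\tau_l\}}\;\prod_{l=1}^mZa^2f_l(ax_l,a\tau_l)\\
&\times\hat T^{\tau_1}n^{(i_1)}_{x_1}\,\hat T^{\tau_2-\tau_1}
n^{(i_2)}_{x_2}\cdots n^{(i_m)}_{x_m}\ket{\Omega}\,.\nonumber
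\end{align}

{\bf Theorem 3.} {\em Take $s=\beta$, $L=\lceil e^{4\pi\beta}\rceil$,
$\delta\le L^{-2}$, and $\Lambda=1+\ord(\delta)$. Along the sequence in
{\rm(A)}, for all $F,F'$ and uniformly for bounded $t$,
\begin{equation}
\label{main}
\bra{PF_a,0}\,e^{-itH/(a\eta^4)}\ket{PF'_a,0}
\to\bra{F}e^{-itH_\sigma}\ket{F'}\,.
\end{equation}
For fixed $F,F'$ and suitable $\delta$, the left-hand side can be measured
to accuracy $\varepsilon$, starting from a product state, in a time
polynomial in $1/a$, $|t|$, and $1/\varepsilon$.}

We prove Eq.~(\ref{main}) here and the cost in the next section.
Spin correlations are non-negative, so for $f\ge0$,
\begin{equation}
\langle\phi^{(3)}(f)^2\rangle\ge\tfrac13Z^2a^4\sum_{x,\tau}f(ax,a\tau)^2\,.
\end{equation}
The left-hand side converges, whence $Z=\ord(1/a)$. Each field
(\ref{field}) is thus a sum of spins with total absolute weight
$\ord(1/a)$, located within a distance $\ord(1/a)\ll L$ of the origin.

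Let $O$ be a product of a fixed number of these spins. On a large torus,
or on a long rectangle of width $L$, gradually switch off the $\ord(L)$
bonds leaving a central square of side $\lfloor L/2\rfloor$. In both cases
one ends with the same free square. The derivative of $\langle O\rangle$
along the way is a sum of covariances with these bonds. By
Eq.~(\ref{mixing}), the total change is at most a power of $L$ times
$e^{-cL/5\xi_*}$. As $L/\xi_*\ge e^{\nu\beta}/C$, this vanishes faster
than any power of $a$. The moments on our strip therefore have the limits
in (A).

The quantity $\bra{F_a}\hat T^N\ket{F'_a}$ is such a moment, with $F$
reflected in time and $F'$ shifted by $Na$. A convergent sequence of
tempered distributions may be evaluated on a convergent sequence of test
functions (Banach--Steinhaus). For every $\tau\ge0$, we obtain
\begin{equation}
\label{euclid}
\bra{F_a}\hat T^{\lfloor\tau/a\rfloor}\ket{F'_a}
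\to\bra{F}e^{-\tau H_\sigma}\ket{F'}\,.
\end{equation}

Consider the spectral measure of $(1-\hat T)/a$ in a fixed linear
combination of the vectors (\ref{states}). It is supported in $[0,1/a]$,
where $(1-aE)^{\lfloor\tau/a\rfloor}-e^{-\tau E}\to0$ uniformly in $E$.
By Eq.~(\ref{euclid}), its total mass and its Laplace transform converge
to those of the corresponding spectral measure of $H_\sigma$.
The continuity theorems \cite{feller} give weak convergence of the
measures, and hence locally uniform convergence of their Fourier
transforms. By polarization,
\begin{equation}
\label{real}
\bra{F_a}e^{-it(1-\hat T)/a}\ket{F'_a}\to\bra{F}e^{-itH_\sigma}\ket{F'}\,.
\end{equation}

Finally, $\ket{F_a}$ is $\hat T$ times the vector with all $f_l$ shifted
back by one step, and the norm of that vector converges too.
Equation~(\ref{leak}) thus gives $\|(1-P)F_a\|=\ord(\delta)$. By
Theorem~1, the left-hand sides of Eqs.~(\ref{main}) and (\ref{real})
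differ by $\ord(\delta+\delta|t|/a)$. This tends to zero, since
$L=a^{-2+o(1)}$, and Eq.~(\ref{main}) is proved.

As in \cite{sm}, a magnetic field supplies a chemical potential.
A component $Q$ of the total angular momentum commutes with $H$, and
$e^{-it\mu Q}$ merely rotates the indices in $F'$. Adding $a\eta^4\mu Q$
to $H$ therefore replaces $H_\sigma$ by $H_\sigma+\mu Q$ in
Eq.~(\ref{main}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Experimental Parameters}\quad
The protocol uses evolution under $\pm H$ controlled by an auxiliary
qubit, unitary kicks of single rotors, and operations on auxiliary qubits.
A gate-based quantum computer can also perform these at polynomial cost
\cite{lloyd}, since $H$ is a sum of $\ord(L)$ explicit matrices of size
polynomial in $p$.

The vacuum is prepared by repeated energy measurements \cite{zeno}, which
at the same time find the unknown gain $z$. Start with $s=0$ and $z=1$.
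Here $\Lambda=1$, and $\Omega$ is the product of the states with $\ell=0$.
Raise $s$ to $\beta$ in $N$ equal steps. One step multiplies $T$ on both
sides by a function with values in $[e^{-\beta L/N},1]$, and so changes it
by at most $2\lambda_L\beta L/N$ in norm. Theorem~2 bounds the gap of $h$
from below by $\Delta=1/(C\beta L)$. Hence $\Omega$ moves by at most
$C\beta^2L^2/N$ per step.

After each step, measure $H/\eta^4$ by phase estimation with resolution
$\Delta/10$ and failure probability $\varepsilon/N$. This takes a time
$\ord[\eta^{-4}\beta L\ln(N/\varepsilon)]$. In the ground state, the
outcome is $1-\Lambda$ up to $\Delta/10+C\delta$. We use it to reset $z$
so that $\Lambda$ is close to one. This leaves $\Omega$ unchanged and
secures Eq.~(\ref{gain}) for the next step. By Theorem~1, the probability
of ever losing the ground state is at most
\begin{equation}
C\left(\beta^4L^4/N+N\beta L\,\delta+\varepsilon\right)\,.
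\end{equation}
It is $\ord(\varepsilon)$ for $N=\lceil\beta^4L^4/\varepsilon\rceil$ and
$\delta\le\varepsilon/(N\beta L)$. A last measurement with resolution
$\delta$ lets us set $\Lambda=1+\ord(\delta)$. No eigenvalue of $T$ has to
be known in advance.

For the read-out, insert Eq.~(\ref{states}) into the left-hand side of
Eq.~(\ref{real}). This gives a sum, of total weight polynomial in $1/a$,
of vacuum expectation values with a fixed number of factors each.
Up to errors of order $\delta$ times a polynomial, the factors are
$Pn^{(i)}_xP$ [by Eq.~(\ref{leak})], the evolution $e^{-ith/a}$, and
powers $(1-h)^l$ with $1\le l=\ord(1/a)$.

The first kind is the mean of the two kicks
$\exp[\pm i\arccos(Pn^{(i)}_xP)]$. For the last kind, multiply $(1-E)^l$
by a smooth cutoff which equals one on $[-1/l,1]$ and vanishes outside
$[-2/l,2]$. The product and its first three derivatives are $\ord(l^3)$.
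Therefore
\begin{equation}
(1-h)^l=\int dt'\,\omega(t')\,e^{-it'h}\,,\quad
|\omega(t')|\le\frac{Cl^3}{(1+|t'|)^3}\,.
\end{equation}
Every evolution is carried out by means of Eq.~(\ref{dynamics}), and
$\int dt'\,(1+|t'|)|\omega|=\ord(l^3)$ controls both the error and the
mean duration. The amplitude is thus a polynomially bounded multiple of an
average of expectation values of unitary sequences. Each of these is the
interference signal of the controlling qubit. Polynomially many random
samples determine it to accuracy $\varepsilon$ with high probability,
provided that $\delta$ and the preparation error are suitable inverse
polynomials. This completes the proof of Theorem~3.

Altogether, the device has $a^{-2+o(1)}$ cells of dimension $2(3p+1)^2$.
At fixed $F,F',t$, and $\varepsilon$, this amounts to $\ord[\ln\ln(1/a)]$
qubits per cell. The main cost is the slow-down
$\eta^{-4}=(LR/\delta)^4$. We have not optimized it, and it places the
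proven regime far beyond existing hardware.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Summary}\quad
The local Hamiltonian (\ref{H}) reproduces the Euclidean transfer operator
of the $O(3)$ model with polynomial overhead, and its vacuum can be
prepared in polynomial time at every coupling. These statements, like the
gap bound (\ref{electrons}), are independent of \cite{oai}. Combined with
the results (A) and (B) of that preprint, they give a simulator whose
real-time amplitudes converge to those of the continuum field theory,
without any appeal to universality. We do not obtain a rate for the limit
(\ref{main}), because (A) supplies none. The cost is polynomial in $1/a$,
but the spacing needed for a prescribed distance from the continuum value
is not quantified.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Outlook}\quad
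One messenger serves the whole chain, and a finite density of them might
reduce the slow-down. It also remains open to prove that the simpler
devices \cite{sm,qubits,ladders} have the same continuum limit. The proof
of Theorem~2 works for $L$ rotors on any graph, and thus in 2+1
dimensions. There, however, a cut crosses many bonds, and
Eq.~(\ref{glue}) no longer gives a polynomial bound. Finally, a
topological $\theta$-term would destroy the positivity used for the gap
and is not covered by (A), so its inclusion requires further ideas.

\begin{thebibliography}{99}

\bibitem{lloyd}
S.~Lloyd, Science {\bf 273}, 1073 (1996).

\bibitem{jlp}
S.~P.~Jordan, K.~S.~M.~Lee, and J.~Preskill,
Science {\bf 336}, 1130 (2012).

\bibitem{sm}
R.~Sch\"utzhold and S.~Mostame, {\em Quantum simulator for the $O(3)$
nonlinear sigma model}, JETP Lett.\ {\bf 82}, 248 (2005).

\bibitem{qubits}
A.~Alexandru, P.~F.~Bedaque, H.~Lamm, and S.~Lawrence,
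Phys.\ Rev.\ Lett.\ {\bf 123}, 090501 (2019);
T.~Bhattacharya, A.~J.~Buser, S.~Chandrasekharan, R.~Gupta, and H.~Singh,
{\em ibid.}\ {\bf 126}, 172001 (2021).

\bibitem{ladders}
S.~Caspar and H.~Singh, Phys.\ Rev.\ Lett.\ {\bf 129}, 022003 (2022);
A.~N.~Ciavarella, S.~Caspar, H.~Singh, and M.~J.~Savage,
arXiv:2211.07684.

\bibitem{tong}
Y.~Tong, V.~V.~Albert, J.~R.~McClean, J.~Preskill, and Y.~Su,
Quantum {\bf 6}, 816 (2022).

\bibitem{herman}
D.~Herman {\em et al.}, {\em Quantum Simulation on Riemannian Manifolds},
arXiv:2610.03673, Theorem~5.1.

\bibitem{oai}
OpenAI, {\em The canonical massive continuum limit of the two-dimensional
$O(3)$ model}, preprint (4 October 2026), {\tt github.com/openai/math}.
Statement (A) is taken from the construction theorem in Sec.~1, and (B)
from the preliminary mixing proposition in Sec.~2.

\bibitem{mpo}
M.~Nibbi and C.~B.~Mendl, arXiv:2312.08861.

\bibitem{os}
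K.~Osterwalder and R.~Schrader, Commun.\ Math.\ Phys.\ {\bf 31}, 83
(1973); {\bf 42}, 281 (1975).

\bibitem{clock}
R.~P.~Feynman, Found.\ Phys.\ {\bf 16}, 507 (1986);
A.~Yu.~Kitaev, A.~H.~Shen, and M.~N.~Vyalyi,
{\em Classical and Quantum Computation} (AMS, Providence, 2002).

\bibitem{usher}
N.~Usher, M.~J.~Hoban, and D.~E.~Browne,
Phys.\ Rev.\ A {\bf 96}, 032321 (2017).

\bibitem{ode}
D.~W.~Berry, J.\ Phys.\ A {\bf 47}, 105301 (2014);
H.~Krovi, Quantum {\bf 7}, 913 (2023).

\bibitem{ms}
O.~A.~McBryan and T.~Spencer,
Commun.\ Math.\ Phys.\ {\bf 53}, 299 (1977).

\bibitem{dunlop}
F.~Dunlop, Commun.\ Math.\ Phys.\ {\bf 49}, 247 (1976);
H.~Kunz, C.-E.~Pfister, and P.-A.~Vuillermot,
J.\ Phys.\ A {\bf 9}, 1673 (1976);
M.~Campbell and L.~Chayes, {\em ibid.}\ {\bf 31}, L255 (1998).

\bibitem{simon}
B.~Simon, Commun.\ Math.\ Phys.\ {\bf 31}, 127 (1973);
J.~Bricmont, J.-R.~Fontaine, and L.~J.~Landau,
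{\em ibid.}\ {\bf 56}, 281 (1977).
For gaps and adiabatic algorithms for qubit models, obtained by other
methods, see C.~Rayudu and J.~Takahashi, arXiv:2607.10765;
S.~Bravyi, D.~Gosset, Y.~Liu, and B.~Wong, arXiv:2607.14401.

\bibitem{ginibre}
J.~Ginibre, Commun.\ Math.\ Phys.\ {\bf 16}, 310 (1970).

\bibitem{fkg}
C.~M.~Fortuin, P.~W.~Kasteleyn, and J.~Ginibre,
Commun.\ Math.\ Phys.\ {\bf 22}, 89 (1971);
C.~J.~Preston, {\em ibid.}\ {\bf 36}, 233 (1974).

\bibitem{feller}
W.~Feller, {\em An Introduction to Probability Theory and Its
Applications}, Vol.~II (Wiley, New York, 1971), Secs.~XIII.1 and XV.3.

\bibitem{zeno}
A.~M.~Childs {\em et al.}, Phys.\ Rev.\ A {\bf 66}, 032314 (2002).

\end{thebibliography}
\end{document}
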